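\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Visual servoing without depth:\\ a sharp field-of-view threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Image-based visual servoing steers a camera until it sees a prescribed
image. The classical law needs the depths of the observed points, and wrong
depths can destabilize it. We determine when some other law can do without
them. A goal image and a smooth time-invariant controller giving local
exponential convergence for all depths exist if and only if the field of view
is at least the tetrahedral angle $\arccos(-1/3)\approx109.47^\circ$. Below
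this angle, no number of points, choice of features or dynamic compensation
is sufficient, and we bound the best tolerable depth ratio from both sides.
For a $60^\circ$ lens it lies between $1.6$ and $1.8$. At the threshold, three
points and an explicit static law suffice. Given any bound on the depth ratio,
a variant of this law converges from every position on the goal's side of the
target and from almost every attitude.
\end{abstract}

\section{Introduction}

Image-based visual servoing computes the velocity of a camera from the current
image and a goal image~\cite{espiau,tutorial}. Its gain is built from the
interaction matrix, which involves the depths of the observed points. An image
does not give these depths. Rough guesses were long considered sufficient, until
Malis and Rives~\cite{malis-rives} showed that errors in the depth distribution
can make the classical law locally unstable; see also~\cite{malis-mezouar}.
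Their analysis leaves open whether the fault lies with that law or with the
task. Can other features, other gains or a dynamic compensator tolerate
arbitrary depths? If not, how much can be tolerated? To our knowledge, no
limitation valid for all controllers was known.

We answer the first question for smooth time-invariant controllers and
exponential convergence: arbitrary depths can be tolerated exactly when the
field of view reaches $109.47^\circ$ (theorem~\ref{main:thm}). The same theorem
answers the second question up to a factor $4/3$ in the tolerable relative
depth variation. The impossibility part also holds for Lipschitz controllers
that respond oppositely to opposite errors (theorem~\ref{no:thm}), and for
almost every static gain the failure is an exponential instability on an open
set of scenes (theorem~\ref{unstable:thm}). At the threshold we obtain an
almost globally convergent law, free of local minima (theorem~\ref{global:thm}).

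Both directions rest on factoring out the rotations, whose effect on the image
does not involve depth. Once this is done, the image motions caused by sideways
translations in front of a disc of quadric surfaces fill a four-dimensional
linear space. With the rotations restored, the space has dimension seven. A
controller has only six outputs, so it must ignore one of these motions. The
quadrics are in front of the camera precisely when the field of view is below
the threshold. In the other direction, we feed back rotation-invariant errors
along a frame that rotates with the image. The position then obeys an autonomous
equation in which the unknown depths enter with a known sign.

Section~\ref{th:sec} states the problem and proves the local results.
Section~\ref{ex:sec} gives numerical values for ordinary lenses, exhibits an
image motion that is responsible for the threshold, and treats the global
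behavior for a three-point target.

Other approaches to unknown depth use a homography or projective parameters
estimated from the images~\cite{malis-chaumette,benhimane,silveira}, or estimate
the depths under sufficiently exciting motion~\cite{deluca}. Local minima are
discussed in~\cite{chaumette98}, computed for given targets in~\cite{colotti},
and studied for laws with an added pose term in~\cite{hafez}. Global convergence
for a target of known geometry is obtained in~\cite{cowan}. Several of our
ingredients are classical. The quadrics are critical surfaces of motion
analysis, and the existence of motion fields with three interpretations is
known~\cite{horn,negahdaripour,maybank}. What we add is that these fields fill
a linear space, with a sharp bound ensuring positive depths. Angles between
bearings have been used for homing in the plane~\cite{argyros}, rotation
invariants for decoupled servoing~\cite{tahri}, and the sum of the bearings
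in~\cite{hamel,trinh}. Writing a correction as an invariant frame times an
invariant error, so that the group variable drops out of the error equation,
is the technique of~\cite{martin,bonnabel}. Our attitude feedback is the usual
one~\cite{mahony}.

\section{Depth-free controllers and the field of view}\label{th:sec}

\subsection{Scenes, controllers and regulation}

The pose of the camera is $(R,p)\in SO(3)\times\RR^3$ and the goal is $(I,0)$.
The input is the body velocity $u=(v,\omega)\in\RR^6$:
\[
 \dot p=Rv,\qquad \dot R=R[\omega]_\times ,
\]
where $[\omega]_\times a=\omega\times a$. Near the goal we use the coordinates
$x=(p,\theta)\in\RR^6$ with $R=\exp[\theta]_\times$. Then $\dot x=J(x)u$, where
$J$ is smooth and $J(0)=I$.

The camera is calibrated. It observes $n$ fixed points $X_i$ and measures their
bearings
\[
 b_i=R^T(X_i-p)/d_i,\qquad d_i=|X_i-p|.
\]
The \emph{goal image} $b^*=(b_1^*,\dots,b_n^*)$ is known. A \emph{scene} is a
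choice of unknown ranges $r_i>0$, with $X_i=r_ib_i^*$.

\begin{defn}
A \emph{controller} is a system
\begin{equation}\label{ctrl:eq}
 u=k(b,z),\qquad \dot z=f(b,z),\qquad z\in\RR^q,\quad q\ge0,
\end{equation}
where $(k,f)$ is defined and locally Lipschitz near $(b^*,0)$ and vanishes
there. It may depend on $b^*$ in any way, but not on the scene.
\end{defn}

\begin{defn}
The controller \emph{regulates} a scene if there are $M,\lambda,\delta>0$ such
that every closed-loop solution with $|x(0)|+|z(0)|<\delta$ exists for all
$t\ge0$ and satisfies
\begin{equation}\label{reg:eq}
 |x(t)|\le Me^{-\lambda t}\bigl(|x(0)|+|z(0)|\bigr).
\end{equation}
It \emph{stabilizes} the scene if $|z(t)|$ obeys the same bound.
\end{defn}

The constants may depend on the scene. Regulation asks nothing of $z$, so it
allows for adaptive schemes whose estimates do not converge to a prescribed
value. Image moments, spherical features and other smooth functions of the
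points can all be absorbed in $k$ and $f$.

\subsection{Image motion}

For $0<\alpha<\pi/2$, let $\mathcal C_\alpha$ be the closed cone of half-angle
$\alpha$ around the third axis. The \emph{field of view} is $2\alpha$, and we
set $\tau=\tan\alpha$. A point $(X,Y,Z)$ of the camera frame has \emph{depth}
$Z$ and image $\xi=(X+iY)/Z\in\CC$. A goal image in $\mathcal C_\alpha$ is thus
a list $\xi_1,\dots,\xi_n$ with $|\xi_i|\le\tau$, and a scene is a list
$\rho=(\rho_1,\dots,\rho_n)$ of positive inverse depths at the goal.

Put $\nu=v_1+iv_2$ and $w=\omega_2-i\omega_1$. A fixed point moves in the camera
frame with velocity $-v-\omega\times(X,Y,Z)$. This gives the classical
interaction matrix~\cite{tutorial}, here in complex form:
\begin{equation}\label{flow:eq}
 \dot\xi=-\frac{\nu-v_3\xi}{Z}-\Bigl(1+\frac{|\xi|^2}{2}\Bigr)w
          -\frac{\bar w\,\xi^2}{2}-i\omega_3\xi .
\end{equation}
Let $L(\rho):\RR^6\to\CC^n$ be the real-linear map obtained by evaluating the
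right-hand side at $(\xi_i,1/Z=\rho_i)$, $i=1,\dots,n$. The image error
$y\in\CC^n$, that is, the current image minus the goal image, satisfies
\begin{equation}\label{y:eq}
 y=L(\rho)x+O(|x|^2).
\end{equation}
When $b^*$ lies in $\mathcal C_\alpha$ we regard $k$ and $f$ as functions of
$(y,z)$.

\subsection{The threshold}

Let $\kappa^*(\alpha)$ be the supremum of the numbers $\kappa$ for which some
goal image in $\mathcal C_\alpha$, with any number of points, admits a $C^1$
controller regulating all scenes with depths in $[1,\kappa]$.

\begin{thm}\label{main:thm}
There exist a goal image in $\mathcal C_\alpha$ and a $C^1$ controller that
regulates every scene if and only if $\tau^2\ge2$, that is,
$2\alpha\ge\arccos(-1/3)$. If $\tau^2<2$, then
\begin{equation}\label{margin:eq}
 \frac{2+2\tau^2}{2-\tau^2}\ \le\ \kappa^*(\alpha)\ \le\
 \frac{2+3\tau^2}{2-\tau^2}.
\end{equation}
\end{thm}

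Thus $\kappa^*-1$ lies between $3\tau^2/(2-\tau^2)$ and $4\tau^2/(2-\tau^2)$.
We deduce theorem~\ref{main:thm} from an obstruction (theorem~\ref{no:thm}) and
a construction (theorem~\ref{yes:thm}). The obstruction needs the following
lemma.

\subsection{A seven-dimensional space of image motions}

For $\zeta\in\CC$, consider the inverse-depth function
\begin{equation}\label{rho:eq}
 \rho_\zeta(\xi)=1+\tfrac12|\xi|^2+\re(\zeta\bar\xi^2).
\end{equation}
It describes a quadric through the center of the camera. We also write
$\rho_\zeta$ for the list of its values at the $\xi_i$. If $|\zeta|\le1$ and
$|\xi|\le\tau$, then
\begin{equation}\label{pos:eq}
 1-\tfrac12\tau^2\le\rho_\zeta(\xi)\le1+\tfrac32\tau^2 .
\end{equation}
Hence $\rho_\zeta$ is a scene when $\tau^2<2$ and $|\zeta|\le1$.

For $h=(h_0,h_1,h_2,h_3)\in\CC^3\times\RR=\RR^7$, set
\[
 \phi_h(\xi)=-\Bigl(1+\frac{|\xi|^2}{2}\Bigr)h_0-\frac{h_1\xi^2}{2}
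             -\frac{h_2\bar\xi^2}{2}-ih_3\xi ,
\]
and define the real-linear map $\Phi h=(\phi_h(\xi_1),\dots,\phi_h(\xi_n))$.
Let $\mathcal H\subset\RR^6$ be the five-dimensional space $\{v_3=0\}$, with
coordinates $(\nu,w,\omega_3)$. Substituting \eqref{rho:eq}
in~\eqref{flow:eq} gives, for $x\in\mathcal H$,
\begin{equation}\label{theta:eq}
 L(\rho_\zeta)x=\Phi\,\Theta(\zeta,x),\qquad
 \Theta(\zeta,x)=\bigl(\nu+w,\ \bar\zeta\nu+\bar w,\ \zeta\nu,\ \omega_3\bigr).
\end{equation}

\begin{lem}\label{seven:lem}
Every $h\in\RR^7$ can be written $h=\Theta(\zeta,x)$ with $|\zeta|\le1$ and
$x\in\mathcal H$. There is an absolute constant $m>0$ such that
$m|h|\le|x|\le|h|/m$ for every such representation.
\end{lem}

\begin{IEEEproof}
The rotation is determined by $w=h_0-\nu$ and $\omega_3=h_3$. With
$a=h_1-\bar h_0$, the remaining equations are
\begin{equation}\label{red:eq}
 \bar\zeta\nu-\bar\nu=a,\qquad \zeta\nu=h_2 .
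\end{equation}
If $h_2=0$, take $\zeta=0$ and $\nu=-\bar a$.

Suppose $h_2\ne0$. We look for $\nu=s\sigma$ with $|\sigma|=1$ and real
$s\ge|h_2|$, and we take $\zeta=h_2/\nu$, so that $|\zeta|\le1$. Then
$\bar\zeta\nu=\bar h_2\sigma^2$, and the first equation of~\eqref{red:eq} becomes
\[
 P(\sigma)=s,\qquad\text{where } P(\sigma)=\bar h_2\sigma^3-a\sigma .
\]
The product of the three roots of $P-|h_2|$ has modulus one. One of them
therefore lies in the closed unit disc $\bar{\mathbb D}$, so
$|h_2|\in P(\bar{\mathbb D})$. Let $s$ be the largest real number in the compact
set $P(\bar{\mathbb D})$. Then $s\ge|h_2|$. Since $P$ is an open map, $s$ is not
attained in the open disc. It is thus attained at some $\sigma$ with
$|\sigma|=1$, as required.

Finally, $\Theta(\zeta,\cdot)$ is linear. It is injective, because
\eqref{red:eq} gives $|\nu|\le|a|+|h_2|$. Compactness of $\bar{\mathbb D}$
provides $m$.
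\end{IEEEproof}

\subsection{The obstruction}

We call a controller \emph{odd to first order} if $\Psi=(k,f)$ satisfies
\[
 \Psi(y,z)+\Psi(-y,-z)=o(|y|+|z|).
\]
Every controller that is differentiable at the goal has this property.

\begin{thm}\label{no:thm}
Let $\tau^2<2$ and $\kappa_+=(2+3\tau^2)/(2-\tau^2)$. Fix any goal image in
$\mathcal C_\alpha$ and any $Z_0>0$.
\begin{itemize}
\item[(i)] Every $C^1$ controller fails to regulate some scene with depths in
$[Z_0,\kappa_+Z_0]$.
\item[(ii)] Every controller that is odd to first order fails to stabilize
some scene with depths in $[Z_0,\kappa_+Z_0]$.
\end{itemize}
\end{thm}

\begin{IEEEproof}
Choose the unit of length so that $Z_0=1/(1+\frac32\tau^2)$. By~\eqref{pos:eq},
the scenes $\rho_\zeta$ with $|\zeta|\le1$ have their depths in
$[Z_0,\kappa_+Z_0]$. We find a failure among them.

(i) Let $u=Cz+Dy$, $\dot z=Az+By$ be the linearization of the controller. Divide
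$\RR^q$ by the unobservable subspace of $(C,A)$. We obtain
\[
 u=C_1z_1+Dy,\qquad \dot z_1=A_1z_1+B_1y,\qquad z_1\in\RR^{q_1},
\]
with $(C_1,A_1)$ observable. In particular, $C_1z_1=0$ and $A_1z_1=0$ imply
$z_1=0$. The linear map
\[
 (h,z_1)\mapsto(C_1z_1+D\Phi h,\ A_1z_1+B_1\Phi h)
\]
goes from $\RR^{7+q_1}$ to $\RR^{6+q_1}$, so its kernel contains some
$(h,z_1)\neq0$. By the preceding sentence on $C_1$ and $A_1$, $h\ne0$.
Lemma~\ref{seven:lem} and \eqref{theta:eq} give $|\zeta|\le1$ and $x_0\ne0$ with
$\Phi h=L(\rho_\zeta)x_0$. For the scene $\rho_\zeta$, the linearized closed
loop therefore has a solution with $x(t)\equiv x_0$.

The closed-loop flow is $C^1$ and fixes the origin. If \eqref{reg:eq} held,
differentiating with respect to the initial condition at the origin, for each
fixed $t$, would give the same bound for the linearized loop. This is impossible.

(ii) For small $\epsilon>0$, the map $(h,z)\mapsto\Psi(\Phi h,z)$ is continuous
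from the sphere of radius $\epsilon$ in $\RR^{7+q}$ to $\RR^{6+q}$. By the
Borsuk--Ulam theorem it takes the same value at two antipodal points
$\pm(h_\epsilon,z_\epsilon)$. Oddness to first order gives
\[
 \Psi(\Phi h_\epsilon,z_\epsilon)=o(\epsilon).
\]
Write $h_\epsilon=\Theta(\zeta_\epsilon,x_\epsilon)$ as in
lemma~\ref{seven:lem}. The norm of $e_\epsilon=(x_\epsilon,z_\epsilon)$ lies
between two positive multiples of $\epsilon$. Pass to a sequence $\epsilon\to0$
along which $\zeta_\epsilon\to\zeta$, and consider the single scene
$\rho_\zeta$. By~\eqref{y:eq}, its image error at the pose $x_\epsilon$ is
\[
 L(\rho_\zeta)x_\epsilon+O(\epsilon^2)=\Phi h_\epsilon+o(\epsilon).
\]
Since $\Psi$ is Lipschitz, the closed-loop vector field $F$ of this scene
satisfies $|F(e_\epsilon)|=o(|e_\epsilon|)$.

Suppose the scene is stabilized. There is then a time $T$ such that
$|e(T)|\le|e(0)|/2$ for all solutions $e=(x,z)$ starting close to the origin,
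and these solutions stay in a ball where $F$ has some Lipschitz constant
$\Lambda>0$. Gronwall's inequality yields
\[
 \tfrac12|e(0)|\le|e(T)-e(0)|\le\frac{e^{\Lambda T}-1}{\Lambda}\,|F(e(0))| .
\]
This fails for $e(0)=e_\epsilon$ and $\epsilon$ small.
\end{IEEEproof}

The obstruction is not due to a singular interaction matrix. Indeed
$L(\rho)(v,\omega)=0$ implies $(\omega\times b_i^*)\cdot(v\times b_i^*)=0$, that
is,
\[
 (v\cdot\omega)|b|^2-(v\cdot b)(\omega\cdot b)=0\quad\text{at } b=b_1^*,\dots,b_n^*.
\]
If the goal image lies on no conic, this quadratic form vanishes identically.
Then $v=0$ or $\omega=0$, and the other vector, being parallel to all the
$b_i^*$, is zero too. For such an image each scene is stabilized by its own gain
$-L(\rho)^+$, although no gain serves for all of them.

\subsection{A rotation-invariant controller}

Suppose that $b_1^*,b_2^*,b_3^*$ are linearly independent, and ignore any
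further points. From now on $\{i,j,l\}=\{1,2,3\}$. Let $(b^1,b^2,b^3)$ be the
basis dual to $(b_1,b_2,b_3)$, and put
\[
 c_{ij}=b_i\cdot b_j,\qquad c_{ij}^*=b_i^*\cdot b_j^*,\qquad
 E_{ij}=c_{ij}-c_{ij}^* .
\]
The errors $E_{ij}$ are invariant under rotations of the camera, and the frame
$(b^i)$ rotates with the image. Consider the static law
\begin{equation}\label{law:eq}
 v=\sum_{i=1}^3(E_{ij}+E_{il})\,b^i,\qquad
 \omega=\sum_{i=1}^3 b_i^*\times b_i ,
\end{equation}
which is analytic near the goal image.

\begin{thm}\label{yes:thm}
The law~\eqref{law:eq} stabilizes every scene such that $r_i>c_{ij}^*r_j$ for
all $i\ne j$. In particular, it stabilizes every scene if the three goal
bearings make pairwise angles of at least $90^\circ$.
\end{thm}

\begin{IEEEproof}
The distances $(d_1,d_2,d_3)$ are local coordinates for $p$, because the goal
bearings are independent. With $\ell_{ij}=|X_i-X_j|$ we have
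\begin{equation}\label{dist:eq}
 \dot d_i=-b_i\cdot v,\qquad
 c_{ij}=\frac{d_i^2+d_j^2-\ell_{ij}^2}{2d_id_j},\qquad
 \frac{\partial c_{ij}}{\partial d_i}=\frac1{d_j}-\frac{c_{ij}}{d_i}.
\end{equation}
Thus $\dot d_i=-(E_{ij}+E_{il})$ is an autonomous equation, in which the
attitude does not appear. Its linearization at $d=r$ is $\dot\delta=-N\delta$,
where
\[
 (N\delta)_i=\sum_{j\ne i}(m_{ij}\delta_i+m_{ji}\delta_j),\qquad
 m_{ij}=\frac1{r_j}-\frac{c_{ij}^*}{r_i}>0 .
\]
In each column of $N$, the off-diagonal entries are positive and add up to the
diagonal entry. By Gershgorin's theorem, each eigenvalue of $N$ is zero or has
positive real part.

Suppose $N^T\psi=0$ with $\psi\ne0$, that is,
$\sum_{j\ne i}m_{ij}(\psi_i+\psi_j)=0$ for each $i$. After relabeling and
scaling, $\psi_1=1=\max|\psi_i|$. The equation for $i=1$ forces
$\psi_2=\psi_3=-1$, and the equation for $i=2$ then reads $-2m_{23}=0$. This is
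false, so $-N$ is Hurwitz.

The full linearization is block triangular. Its attitude block is
$-\sum_i(I-b_i^*b_i^{*T})$, which is negative definite.
\end{IEEEproof}

We can now prove theorem~\ref{main:thm}.

\begin{IEEEproof}
Theorem~\ref{no:thm}(i) gives the impossibility for $\tau^2<2$ and the upper
bound in~\eqref{margin:eq}. For $0<\tau'\le\tau$, take three image points
equally spaced on the circle $|\xi|=\tau'$. Their bearings are independent, and
\[
 c_{ij}^*=\frac{2-\tau'^2}{2+2\tau'^2}.
\]
If $\tau^2\ge2$, choose $\tau'=\sqrt2$. Then $c_{ij}^*=0$ and
theorem~\ref{yes:thm} applies to every scene. If $\tau^2<2$, choose
$\tau'=\tau$. The ratios of the ranges are the ratios of the depths, so
theorem~\ref{yes:thm} applies whenever these ratios are less than $1/c_{ij}^*$.
This is the lower bound.
\end{IEEEproof}

\subsection{Instability on an open set of scenes}

The proof of theorem~\ref{no:thm} produces one scene with a zero eigenvalue. In
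general the failure is more severe. The functions $1+|\xi|^2/2$, $\xi^2$,
$\bar\xi^2$ and $\xi$ are real-analytic and linearly independent over $\CC$.
Hence $\Phi$ is injective for almost every goal image with $n\ge4$.

\begin{thm}\label{unstable:thm}
Let $\tau^2<2$, and fix a goal image in $\mathcal C_\alpha$ for which $\Phi$ is
injective. For almost every real-linear gain $K:\CC^n\to\RR^6$, there is a
nonempty open set of scenes for which $KL(\rho)$ has an eigenvalue with positive
real part. For these scenes, the goal is unstable under every static $C^1$ law
with Jacobian $K$.
\end{thm}

\begin{IEEEproof}
The map $\Theta:\CC\times\mathcal H\to\RR^7$ is a polynomial map between spaces
of dimension seven. Its critical values form a null set by Sard's theorem. They
also form a cone, since $\Theta$ is linear in $x$. As $\Phi$ is injective,
$K\mapsto K\Phi$ is onto the $6\times7$ matrices. So, for almost every $K$, the
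matrix $K\Phi$ has rank six and its kernel is spanned by a regular value $h$ of
$\Theta$.

Let $Q$ be a right inverse of $K\Phi$. By lemma~\ref{seven:lem},
$h=\Theta(\zeta_0,x_0)$ with $|\zeta_0|\le1$ and $x_0\ne0$. For small
$\lambda>0$, the implicit function theorem gives $(\zeta,x)$ close to
$(\zeta_0,x_0)$ such that $\Theta(\zeta,x)-\lambda Qx=h$. Applying $K\Phi$ and
using~\eqref{theta:eq}, we get $KL(\rho_\zeta)x=\lambda x$. The list
$\rho_\zeta$ is still positive. An eigenvalue with positive real part persists
for all nearby scenes.
\end{IEEEproof}

\section{Examples}\label{ex:sec}

\subsection{Ordinary lenses}

The bounds~\eqref{margin:eq}, rounded outwards, are as follows.
\begin{center}
\begin{tabular}{lcccc}
field of view $2\alpha$ & $40^\circ$ & $60^\circ$ & $90^\circ$ & $100^\circ$\\
\hline
depth ratio reached by \eqref{law:eq} & 1.21 & 1.6 & 4 & 8.3\\
depth ratio reached by no $C^1$ controller & 1.29 & 1.8 & 5 & 10.8
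\end{tabular}
\end{center}
For instance, take a $60^\circ$ lens and points known to lie at depths between
$1$\,m and $1.8$\,m. No smooth time-invariant controller regulates all such
scenes, however many points it tracks.

\subsection{Three scenes with the same image motion}

Let $\sigma$ be a cube root of unity. Take $\zeta=\bar\sigma$, $\nu=\sigma$,
$w=-\sigma$ and $v_3=\omega_3=0$. By~\eqref{theta:eq}, the image motion is
$\dot\xi=-\bar\xi^2/2$ for each of the three choices of $\sigma$. The three
camera velocities add up to zero. Therefore no function of this image motion can
have a positive scalar product with the true velocity in all three cases.

For $\sigma=1$ the inverse depth is
$1+\frac32(\re\xi)^2-\frac12(\operatorname{Im}\xi)^2$, and the other two scenes
are rotations of this one. These functions are positive on the disc
$|\xi|\le\tau$ exactly when $\tau^2<2$. A wider lens rules them out.

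\subsection{An orthogonal three-point target}

At the threshold the three goal bearings are orthonormal. The translation
in~\eqref{law:eq} then reduces to $v=\sum_ib_i-\sum_ib^i$. We modify it away
from the goal to obtain a global result. We assume here that the three points
can be tracked along the whole motion.

Let $\Pi$ be the plane through $X_1,X_2,X_3$, and let $H$ be the open half-space
bounded by $\Pi$ that contains the goal. The bearings are independent on $H$.
The restriction to $H$ is natural, since the mirror image of the goal in $\Pi$
sees the same three angles.

\paragraph{The controller}
Suppose $r_i/r_j\le\kappa$ for all $i,j$, where $\kappa$ is any known number,
and fix $0<\gamma<1/(2+2\kappa^2)$. Let $\chi$ be a smooth function of
$(c_{12},c_{13},c_{23})$, with values in $[0,1]$, such that
\[
 \chi=1\ \text{ if }\min c_{ij}\le\gamma/2,\qquad
 \chi=0\ \text{ if }\min c_{ij}\ge\gamma .
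\]
We use
\begin{equation}\label{glaw:eq}
 v=\sum_ib_i-\chi\sum_ib^i,\qquad \omega=\sum_ib_i^*\times b_i .
\end{equation}
This law coincides with \eqref{law:eq} near the goal. Since
$\ell_{ij}^2=r_i^2+r_j^2$, the angle $\Gamma_i$ of the target triangle at $X_i$
satisfies
\begin{equation}\label{angle:eq}
 \cos\Gamma_i=\frac{r_i^2}{\ell_{ij}\ell_{il}}\ge\frac1{1+\kappa^2}>2\gamma .
\end{equation}

\paragraph{The position equation}
Let $\beta_i=Rb_i=(X_i-p)/d_i$, with dual basis $(\beta^i)$. Then
$\dot p=\sum\beta_i-\chi\sum\beta^i$, whatever the attitude, and
\begin{equation}\label{d:eq}
 \dot d_i=-(1-\chi+c_{ij}+c_{il}),\qquad |\dot d_i|\le3 .
\end{equation}
Let $\mathbf n$ be the unit normal to $\Pi$ pointing into $H$, and let $\eta$ be
the height of $p$ above $\Pi$. Write $p-\eta\mathbf n=\sum\mu_iX_i$ with
$\sum\mu_i=1$. Then
\begin{equation}\label{bary:eq}
 \sum_i\mu_id_i\beta_i=-\eta\mathbf n .
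\end{equation}
Hence $\mathbf n\cdot\beta^i=-\mu_id_i/\eta$. Also
$\mathbf n\cdot\beta_i=-\eta/d_i$, so
\begin{equation}\label{eta:eq}
 \dot\eta=-\eta\sum_i\frac1{d_i}+\frac\chi\eta\sum_i\mu_id_i .
\end{equation}

Suppose a maximal solution in $H$ ends at a finite time $T$. By~\eqref{d:eq} the
distances converge as $t\to T$. They determine the position continuously on
$\bar H$, so $p(t)$ converges to some $p_T$, which must lie in $\Pi$. The next
two steps exclude this.

\paragraph{The camera does not reach the plane away from the points}
Assume that $p_T$ is not one of the $X_i$, and evaluate the $\mu_i$ at $p_T$.

Suppose first that at least two of the $\mu_i$ are positive. We claim that
$\sum\mu_id_i>0$. This is clear if none is negative. If, say, $\mu_1<0$, then
$p_T$ is not on the line $X_2X_3$, so $\beta_2\ne\beta_3$. Then \eqref{bary:eq}
with $\eta=0$ gives $|\mu_1|d_1<\mu_2d_2+\mu_3d_3$, which proves the claim.

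Otherwise, say, $\mu_2,\mu_3\le0$. Then $X_1$ lies in the triangle $p_TX_2X_3$.
The three angles between the bearings at $p_T$ are thus at most $\Gamma_1$.
By~\eqref{angle:eq}, $\chi=0$ near $p_T$.

In both cases the last term of~\eqref{eta:eq} is nonnegative near $p_T$. Hence
$\dot\eta\ge-C\eta$ there for some constant $C$, and $\eta$ cannot vanish in
finite time.

\paragraph{The camera does not hit a point}
Assume that $p_T=X_1$. By~\eqref{d:eq}, $d_1\le3(T-t)$, so
$\int^Tdt/d_1=\infty$. By~\eqref{angle:eq}, $c_{23}>2\gamma$ for $t$ close to
$T$. Put $S=c_{12}+c_{13}$. Equations \eqref{dist:eq} and~\eqref{d:eq} give
\begin{align*}
 d_1\dot S&=-S\dot d_1+\dot d_2+\dot d_3+O(d_1)\\
          &=S(S-1)-2c_{23}-(1-\chi)(2-S)+O(d_1).
\end{align*}
So there is $t_0<T$ such that, on $[t_0,T)$, we have $c_{23}>2\gamma$ and
\[
 \dot S\le-\gamma/d_1\quad\text{whenever }0\le S\le1+\gamma .
\]
If $S\le1+\gamma$ at some time in $[t_0,T)$, it follows that $S\le0$ from some
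later time on. Then $\chi=1$ and $\dot d_1=-S\ge0$, which contradicts
$d_1\to0$.

Otherwise $S>1+\gamma$ throughout $[t_0,T)$. All three cosines then exceed
$\gamma$, so $\chi=0$. By \eqref{d:eq} and~\eqref{eta:eq},
\[
 \frac d{dt}\log\frac\eta{d_1}=\frac S{d_1}-\frac1{d_2}-\frac1{d_3}.
\]
Thus $\eta/d_1\to\infty$, which contradicts $\eta\le d_1$. All solutions
starting in $H$ therefore exist and stay in $H$ for all $t\ge0$.

\paragraph{Convergence of the position}
Put $s_i=d_i^2-r_i^2$. By~\eqref{dist:eq}, $s_i+s_j=2d_id_jc_{ij}$. The function
\[
 V=\tfrac13\sum_i(d_i-r_i)^2(d_i+2r_i)\ge0
\]
satisfies $\partial V/\partial d_i=s_i$. Hence
\begin{align*}
 \dot V&=-(1-\chi)\sum_{i<j}d_id_jc_{ij}-2\sum_{i<j}d_id_jc_{ij}^2\\
       &\le-\sum_{i<j}\frac{(s_i+s_j)^2}{2d_id_j},
\end{align*}
because $\chi<1$ only when all the $c_{ij}$ are positive. The distances are
therefore bounded, and each $s_i+s_j$ is square integrable and has a bounded
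derivative. By Barbalat's lemma all the $s_i+s_j$ tend to zero, hence so do the
$s_i$. Since $p\in H$, we get $p\to0$. The convergence is eventually exponential
by the proof of theorem~\ref{yes:thm}.

\paragraph{Convergence of the attitude}
Let $\omega_0(R)=\sum b_i^*\times R^Tb_i^*$. Its norm is twice the sine of the
rotation angle of $R$. We have $\omega=\omega_0+O(e^{-\lambda t})$ for some
$\lambda>0$, and
\[
 \frac d{dt}\tr R=\omega\cdot\omega_0=|\omega_0|^2+O(e^{-\lambda t}).
\]
Barbalat's lemma gives $\omega_0\to0$. So either $R\to I$, or $R$ approaches the
half-turns and $\tr R\to-1$.

Fix $p(0)$. This fixes $p(t)$, and the attitude follows a time-dependent flow on
$SO(3)$. Its divergence for the Haar measure is $-2\sum b_i\cdot b_i^*$, which
tends to $2$ along every solution of the second kind. On the set of initial
attitudes of these solutions, the Jacobian determinant of the flow thus tends to
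infinity. Its integral over that set is at most the volume of $SO(3)$. By
Fatou's lemma, the set has measure zero. This completes the proof of the
following statement.

\begin{thm}\label{global:thm}
Let the three goal bearings be orthonormal. The static law~\eqref{glaw:eq}
stabilizes every scene. If moreover $r_i/r_j\le\kappa$ for all $i,j$, then from
every initial position in $H$ and every initial attitude the camera stays in
$H$ and $p(t)\to0$. For each such position and almost every initial attitude,
$R(t)\to I$.
\end{thm}

\section{Conclusion}

For smooth time-invariant controllers, exponential convergence at all depths is
possible exactly when the field of view is at least $\arccos(-1/3)$. Below this
angle, the sensitivity to depth found in~\cite{malis-rives} belongs to the task,
and three points already achieve three quarters of the best possible margin
$\kappa^*-1$. The following points are not settled here.
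\begin{itemize}
\item The exact value of $\kappa^*(\alpha)$ between the bounds~\eqref{margin:eq}
is unknown.
\item Theorem~\ref{no:thm} does not cover time-varying or non-Lipschitz
controllers, controllers that are not odd to first order, or convergence slower
than exponential. A method that handles every scene through a narrow lens must
use one of these possibilities, or additional information on the scene.
\item Theorem~\ref{global:thm} needs a bound on the depth ratio for its global
part, and it does not keep the points inside a given cone during the transient.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{hafez} A.~H. Abdul Hafez, ``Convergence of hybrid visual servoing as a
gradient flow: weight thresholds and certified regions of attraction,''
arXiv:2611.39273, 2026.

\bibitem{argyros} A.~A. Argyros, K.~E. Bekris, S.~C. Orphanoudakis and L.~E.
Kavraki, ``Robot homing by exploiting panoramic vision,'' \emph{Autonomous
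Robots}, vol.~19, 2005.

\bibitem{benhimane} S.~Benhimane and E.~Malis, ``Homography-based 2D visual
tracking and servoing,'' \emph{Int. J. Robotics Research}, vol.~26, 2007.

\bibitem{bonnabel} S.~Bonnabel, Ph.~Martin and P.~Rouchon,
``Symmetry-preserving observers,'' \emph{IEEE Trans. Automatic Control},
vol.~53, 2008.

\bibitem{chaumette98} F.~Chaumette, ``Potential problems of stability and
convergence in image-based and position-based visual servoing,'' in \emph{The
Confluence of Vision and Control}, Springer, 1998.

\bibitem{tutorial} F.~Chaumette and S.~Hutchinson, ``Visual servo control,
part~I: basic approaches,'' \emph{IEEE Robotics and Automation Magazine},
vol.~13, 2006.

\bibitem{colotti} A.~Colotti \emph{et al.}, ``Determination of all stable and
unstable equilibria for image-point-based visual servoing,'' \emph{IEEE Trans.
Robotics}, vol.~40, 2024.

\bibitem{cowan} N.~J. Cowan, J.~D. Weingarten and D.~E. Koditschek, ``Visual
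servoing via navigation functions,'' \emph{IEEE Trans. Robotics and Automation},
vol.~18, 2002.

\bibitem{deluca} A.~De Luca, G.~Oriolo and P.~Robuffo Giordano, ``Feature depth
observation for image-based visual servoing: theory and experiments,''
\emph{Int. J. Robotics Research}, vol.~27, 2008.

\bibitem{espiau} B.~Espiau, F.~Chaumette and P.~Rives, ``A new approach to
visual servoing in robotics,'' \emph{IEEE Trans. Robotics and Automation},
vol.~8, 1992.

\bibitem{hamel} T.~Hamel and R.~Mahony, ``Visual servoing of an under-actuated
dynamic rigid-body system: an image-based approach,'' \emph{IEEE Trans. Robotics
and Automation}, vol.~18, 2002.

\bibitem{horn} B.~K.~P. Horn, ``Motion fields are hardly ever ambiguous,''
\emph{Int. J. Computer Vision}, vol.~1, 1987.

\bibitem{mahony} R.~Mahony, T.~Hamel and J.-M. Pflimlin, ``Nonlinear
complementary filters on the special orthogonal group,'' \emph{IEEE Trans.
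Automatic Control}, vol.~53, 2008.

\bibitem{malis-chaumette} E.~Malis and F.~Chaumette, ``Theoretical improvements
in the stability analysis of a new class of model-free visual servoing
methods,'' \emph{IEEE Trans. Robotics and Automation}, vol.~18, 2002.

\bibitem{malis-mezouar} E.~Malis, Y.~Mezouar and P.~Rives, ``Robustness of
image-based visual servoing with a calibrated camera in the presence of
uncertainties in the three-dimensional structure,'' \emph{IEEE Trans. Robotics},
vol.~26, 2010.

\bibitem{malis-rives} E.~Malis and P.~Rives, ``Robustness of image-based visual
servoing with respect to depth distribution errors,'' in \emph{Proc. IEEE Int.
Conf. Robotics and Automation}, 2003.

\bibitem{martin} Ph.~Martin, P.~Rouchon and J.~Rudolph, ``Invariant tracking,''
\emph{ESAIM: Control, Optimisation and Calculus of Variations}, vol.~10, 2004.

\bibitem{maybank} S.~Maybank, \emph{Theory of Reconstruction from Image
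Motion}, Springer, 1993.

\bibitem{negahdaripour} S.~Negahdaripour, ``Critical surface pairs and
triplets,'' \emph{Int. J. Computer Vision}, vol.~3, 1989.

\bibitem{silveira} G.~Silveira and E.~Malis, ``Direct visual servoing:
vision-based estimation and control using only nonmetric information,''
\emph{IEEE Trans. Robotics}, vol.~28, 2012.

\bibitem{tahri} O.~Tahri, Y.~Mezouar, F.~Chaumette and P.~Corke, ``Decoupled
image-based visual servoing for cameras obeying the unified projection model,''
\emph{IEEE Trans. Robotics}, vol.~26, 2010.

\bibitem{trinh} M.~H. Trinh, B.-H. Lee and H.-S. Ahn, ``The Fermat--Weber
location problem in single integrator dynamics using only local bearing
angles,'' \emph{Automatica}, vol.~59, 2015.

\end{thebibliography}

\end{document}
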